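\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\add}{\opname{add}}
\newcommand{\proj}{\opname{proj}}
\newcommand{\fpr}{\opname{pr}}
\newcommand{\ca}{\mathcal A}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\ci}{\mathcal I}
\newcommand{\cm}{\mathcal M}
\newcommand{\cn}{\mathcal N}
\newcommand{\ct}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\del}{\partial}
\newcommand{\two}{\ch^{[-1,0]}}
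\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[Finitely presented objects and triangular matrices]{Finitely presented objects, triangular matrices and 2-term complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a rigid object with endomorphism algebra $A$ in an algebraic triangulated category. A theorem of Yang provides a full and dense functor from the objects finitely presented by $M$ to the 2-term complexes of projective $A$-modules, determines its kernel, and shows that it respects extriangles, cluster-tilting objects and mutations. We give a short elementary proof. A morphism between two mapping cones is a $2\times2$ matrix, rigidity makes this matrix triangular up to homotopy, and the functor takes its diagonal. The behaviour of the functor on morphisms and extensions is read off from one formula, the differential of such a matrix.\\
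{\bf MSC 2020 classification:} 16E35, 18G80.\\
{\bf Keywords:} rigid object, mapping cone, 2-term silting complex, relative cluster-tilting object, mutation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a commutative ring $k$, an idempotent-complete algebraic triangulated $k$-category $\ct$, and an object $M$ with $\Hom_\ct(M,\Sigma M)=0$. Put $A=\End_\ct(M)$. The cones of the morphisms in $\add(M)$ form the category $\fpr(M)$ of objects finitely presented by $M$. The functor $\Hom_\ct(M,?)$ links the cluster-tilting theory of this category to the $\tau$-tilting theory of $A$ \cite{AIR,YZ,FGL,ZZ}. Yang \cite{Y} lifted it to a functor with values in $\two(\proj A)$, the homotopy category of complexes of finitely generated projective $A$-modules in degrees $-1$ and $0$.

For $X,Y\in\fpr(M)$, write $\EE(X,Y)$ for the module of morphisms $X\to\Sigma Y$ that factor through an object of $\add(\Sigma M)$. A triangle $Y\to Z\to X\xrightarrow{w}\Sigma Y$ with $X,Y,Z\in\fpr(M)$ is an \emph{extriangle} if $w\in\EE(X,Y)$. The extriangles of $\two(\proj A)$ are the triangles whose three terms lie in it. The remaining terminology is recalled in Section~\ref{s:prelim}. The purpose of this paper is to give a simple proof of the following result, \cite[Theorem 1.1]{Y}.

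\begin{theorem}[Yang]\label{thm:main}
There is a $k$-linear functor
\[
\PP\colon\fpr(M)\longrightarrow\two(\proj A)
\]
which sends the cone of a morphism $a$ of $\add(M)$ to the complex $\Hom_\ct(M,a)$ and has the following properties.
\begin{itemize}
\item[(a)] It is full and dense. Its kernel is the ideal $\ci$ of morphisms factoring through some $\Sigma M_1\to M_2$ with $M_1,M_2\in\add(M)$. Hence $\fpr(M)/\ci\simeq\two(\proj A)$, and $\PP$ itself is an equivalence exactly when $\Hom_\ct(M,\Sigma^{-1}M)=0$.
\item[(b)] It detects isomorphisms and indecomposability, and is bijective on isomorphism classes of objects.
\item[(c)] There is a natural isomorphism $\EE(X,Y)\to\Hom(\PP X,\Sigma\PP Y)$, also written $\PP$. The rule $(u,v,w)\mapsto(\PP u,\PP v,\PP w)$ sends extriangles to extriangles and is bijective on their isomorphism classes.
\item[(d)] Up to isomorphism, $\PP$ maps the weakly relative cluster-tilting objects of $\fpr(M)$ bijectively to the 2-term silting objects of $\ch^b(\proj A)$. Among the former, the relative cluster-tilting objects are those $N$ for which $\add(N)$ is contravariantly finite. The two notions agree if the morphism modules of $\fpr(M)$ are finitely generated over $k$.
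\item[(e)] If $k$ is a field and $\fpr(M)$ is Hom-finite, then basic relative cluster-tilting objects correspond to basic 2-term silting objects, and this correspondence commutes with left and right mutations.
\end{itemize}
\end{theorem}

Idempotent completeness is a standing assumption in \cite[Sections 2 and 3]{Y}. The word `weakly' is absent from \cite[Theorem 1.1(d)]{Y}, but present in \cite[Theorem 3.11]{Y}, from which that statement is deduced. It cannot be dropped in general, see Example~\ref{ex:weakly}. As in \cite{Y}, we prove (a)--(d) for rigid subcategories.

\medskip
Here is the idea. Since $\ct$ is algebraic, we may take its objects to be complexes and its morphisms to be homotopy classes of chain maps. A chain map from the cone of $U\to V$ to the cone of $U'\to V'$ is then a matrix $\smat{p&q\\ r&s}$. The entry $r$ is a morphism $V\to\Sigma U'$, so rigidity allows us to remove it by a homotopy. What remains has three parts: the diagonal $(s,p)$, which is a morphism of 2-term complexes and defines $\PP$, and the corner $q$, which accounts for $\ci$. Corner matrices of the next degree account for $\EE$. This is Lemma~\ref{lem:key}, and (a) and (c) follow directly from it.

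\medskip
Several proofs of (a) and (c) are known. Yang lifts presentations of morphisms to conflations in a Frobenius category, finds the kernel by a case analysis, and treats extriangles with a second model of the functor. For non-positive dg algebras and categories, Br\"ustle--Yang \cite[Appendix A]{BY} and Fang--Gorsky--Palu--Plamondon--Pressland \cite{FGPPP} use induction to the zeroth cohomology. The shortest argument we know of is Chen's \cite[Example 7]{C}. He realises the category inside the pretriangulated hull of a non-positive dg category, using his embedding theorem for exact dg categories, passes to the zeroth cohomology, and applies the five lemma to long exact sequences in the extriangulated quotient by $\ci$. Extensions to complexes with more terms are due to Zhang--Zhou--Zhu \cite{ZZZ}, who work in a Frobenius model, and to Silberberg \cite{S}, who works in a Verdier quotient of a homotopy category. Some of these results are more general than Theorem~\ref{thm:main}.

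Taking the diagonal is not a new idea. It is what passage to the zeroth cohomology does to twisted complexes \cite{BK} over a non-positive dg category, as in Bondarko's weight complex functor \cite[Section 6.3]{B}. Our simplification is that the reduction to that setting can be skipped, and that the formula which defines the functor also gives its fullness, its kernel and its effect on extensions. We need no dg truncation, no derived functor or localisation, no lifting to conflations and no theory of extriangulated categories. Beyond elementary facts on triangulated categories, the only input is the standard description of algebraic triangulated categories recalled in Section~\ref{ss:matrices}. Parts (b), (d) and (e) are formal consequences of (a) and (c), as they are in \cite{Y}, and we include proofs of the two known lemmas which this deduction requires.

\medskip
\noindent{\it Notation.}
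An \emph{additive subcategory} is a full subcategory closed under isomorphisms, finite direct sums and direct summands; $\add(X)$ is the smallest one containing $X$. We write $\ch(\ca)$ and $\ch^b(\ca)$ for the homotopy categories of all complexes and of bounded complexes over $\ca$. The objects of $\ch^b(\ca)$ isomorphic to complexes in degrees $-1$ and $0$ are called \emph{2-term} and form $\two(\ca)$. Finally, $\mathcal X*\mathcal Y$ consists of the objects $Z$ admitting a triangle $X\to Z\to Y\to\Sigma X$ with $X\in\mathcal X$ and $Y\in\mathcal Y$.

\section{Finitely presented objects and relative cluster-tilting}\label{s:prelim}

This section contains the definitions and two known lemmas. The lemmas play no part in the proofs of Theorem~\ref{thm:main}(a) and (c). Here $\ct$ is any triangulated category, and $\cm$ is an additive subcategory which is \emph{rigid}, that is, $\Hom_\ct(\cm,\Sigma\cm)=0$.

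\subsection{The category and its extriangles}
Put $\fpr(\cm)=\cm*\Sigma\cm$. For $X,Y\in\fpr(\cm)$, let $\EE(X,Y)$ consist of the morphisms $X\to\Sigma Y$ factoring through an object of $\Sigma\cm$, and define extriangles as in the introduction.

\begin{lemma}[{cf.\ \cite[Lemma 2.6]{IY}}]\label{lem:summands}
$\fpr(\cm)$ is closed under direct summands.
\end{lemma}
\begin{proof}
Take a triangle $U\to V\xrightarrow{b}X_1\oplus X_2\to\Sigma U$ with $U,V\in\cm$, and write $b=\smat{b_1\\ b_2}$. Since $\Hom(V,\Sigma U)=0$, we have $\smat{b_1\\0}=bt$ for some $t\in\End(V)$. Thus $b_1\oplus b_2=(0,b)\smat{1&-1\\ t&1-t}$, and the square matrix has inverse $\smat{1-t&1\\-t&1}$. So the cocone of $b_1\oplus b_2$ is isomorphic to $V\oplus U$. Its summand, the cocone of $b_1\colon V\to X_1$, therefore lies in $\cm$.
\end{proof}

\subsection{Relative cluster-tilting subcategories and mutation}\label{ss:mutation}
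For an additive subcategory $\cn$ of $\fpr(\cm)$, put
\[
\cn^\circ=\{X\in\fpr(\cm)\mid \EE(X,\cn)=0=\EE(\cn,X)\}.
\]
Call $\cn$ \emph{generating} if each $V\in\cm$ admits a triangle $V\to N^0\to N^1\to\Sigma V$ with $N^0,N^1\in\cn$. Such a triangle is automatically an extriangle. Following \cite[Definition 2.3]{ZZ}, with the names used in \cite{Y}, we say that $\cn$ is
\begin{itemize}
\item[-] \emph{weakly relative cluster-tilting} if $\cn=\cn^\circ$ and $\cn$ is generating;
\item[-] \emph{relative cluster-tilting} if $\cn=\cn^\circ$ and $\cn$ is contravariantly finite in $\fpr(\cm)$.
\end{itemize}
An additive subcategory $\cn$ of $\ct$ is \emph{silting} if $\Hom(\cn,\Sigma^i\cn)=0$ for all $i>0$ and no proper thick subcategory of $\ct$ contains $\cn$. These adjectives apply to an object $N$ when they apply to $\add(N)$.

Suppose that $\fpr(\cm)$ is Hom-finite over a field and Krull--Schmidt. Let $N=L\oplus Y$ and $N^*=L\oplus Y^*$ be basic relative cluster-tilting objects, with $Y$ and $Y^*$ indecomposable and non-isomorphic. If there is an extriangle
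\begin{equation}\label{eq:exchange}
Y\longrightarrow E\longrightarrow Y^*\longrightarrow\Sigma Y\qquad\text{with }E\in\add(L),
\end{equation}
then $N^*$ is the \emph{left mutation} of $N$ at $Y$, and $N$ is the \emph{right mutation} of $N^*$ at $Y^*$. Existence and uniqueness of mutations are treated in \cite[Section 4]{GNP}; we shall use neither.

\subsection{Special case: 2-term complexes}\label{ss:two-term}
Let $\cm$ be an idempotent-complete additive category, placed in degree $0$ in $\ct=\ch^b(\cm)$. Then $\fpr(\cm)=\two(\cm)$, and this subcategory is closed under extensions. For degree reasons, its objects satisfy $\EE(X,Y)=\Hom(X,\Sigma Y)$ and $\Hom(X,\Sigma^iY)=0$ for $i\geq2$.

The next lemma is found in \cite[Section 2 and Theorem 5.4]{ZZ}. We prove (1) by the usual filtration argument of silting theory \cite[Section 2]{AI}, and (2) by Bongartz completion.

\begin{lemma}\label{lem:silting}
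Let $\cn$ be an additive subcategory of $\two(\cm)$.
\begin{itemize}
\item[(1)] $\cn$ is weakly relative cluster-tilting if and only if it is silting in $\ch^b(\cm)$.
\item[(2)] If $\cn$ is relative cluster-tilting, then it is generating.
\end{itemize}
\end{lemma}
\begin{proof}
(1) If $\cn=\cn^\circ$, then $\Hom(\cn,\Sigma^{>0}\cn)=0$. If $\cn$ is also generating, then a thick subcategory containing $\cn$ contains $\cm$, so $\cn$ is silting.

Conversely, let $\cn$ be silting, so that $\cn\subseteq\cn^\circ$. Put $\cn_{[m,n]}=\Sigma^m\cn*\cdots*\Sigma^n\cn$. For $i\geq j$, the triangles defining $\Sigma^i\cn*\Sigma^j\cn$ split. So the factors of an iterated $*$-product can be sorted, and $\bigcup_l\cn_{[-l,l]}$ is a triangulated subcategory. Hence any object $X$ is a summand of some $W\in\cn_{[-l,l]}$ with $l\geq2$. Suppose that, for $m=0$ or $m=-1$,
\[
\Hom(X,\Sigma^{>0}\cn)=0=\Hom(\Sigma^{<m}\cn,X).
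\]
By the first equality the section $X\to W$ factors through an object $W'\in\cn_{[-l,0]}$. By the second, the resulting retraction $W'\to X$ factors through an object of $\cn_{[m,0]}$. So $X$ is a summand of an object of $\cn_{[m,0]}$. This applies to $X\in\cn^\circ$ with $m=0$, giving $X\in\cn$. It applies to $X\in\cm$ with $m=-1$, giving $X\in\Sigma^{-1}\cn*\cn$ by Lemma~\ref{lem:summands}. Thus $\cn=\cn^\circ$ and $\cn$ is generating.

(2) For $V\in\cm$, complete a right $\cn$-approximation of $\Sigma V$ to a triangle $V\to Z\to N\to\Sigma V$. Then $Z$ is 2-term. We have $\Hom(Z,\Sigma\cn)=0$, because the same holds for $V$ and $N$. We have $\Hom(\cn,\Sigma Z)=0$ by the approximation property and $\Hom(\cn,\Sigma N)=0$. So $Z\in\cn^\circ=\cn$.
\end{proof}

In this special case the first map of \eqref{eq:exchange} is a left $\add(L)$-approximation, since $\Hom(Y^*,\Sigma L)=0$. It is minimal, since $Y^*$ is indecomposable and not in $\add(L)$. The second map is dually a minimal right approximation. So the mutations of Section~\ref{ss:mutation} are the irreducible silting mutations of \cite{AI} between 2-term silting objects.

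\section{From triangular matrices to 2-term complexes}\label{s:main}

In this section we prove Theorem~\ref{thm:main}. From now on $\ct$ is idempotent-complete and algebraic, and $\cm$ is a rigid additive subcategory.

\subsection{Maps between cones}\label{ss:matrices}
We use the following standard fact \cite[Section 7.5]{K}. Let $\ct$ be the stable category of a Frobenius $k$-category $\cf$, and let $\ca$ be the category of projective-injective objects of $\cf$. Then taking cycles in degree $0$ is a $k$-linear triangle equivalence from the homotopy category of acyclic complexes over $\ca$ to $\ct$. We may therefore assume that \emph{$\ct$ is a full triangulated subcategory of $\ch(\ca)$, closed under isomorphisms}.

For a graded map $f$ of degree $n$ between complexes over $\ca$, put $\del f=df-(-1)^nfd$. The morphisms $U\to\Sigma^nV$ in $\ct$ are the cycles of degree $n$ from $U$ to $V$ modulo boundaries. Cycles of degree $0$ are called chain maps. Rigidity says that a cycle of degree $1$ between objects of $\cm$ is a boundary.

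The cone of a chain map $a\colon U\to V$ is $C(a)=V\oplus\Sigma U$ with differential $\smat{d&a\\0&-d}$. The inclusion $b$ and the projection $c$ give a triangle
\[
U\xrightarrow{a}V\xrightarrow{b}C(a)\xrightarrow{c}\Sigma U.
\]
Every object of $\fpr(\cm)$ is isomorphic to such a cone with $U,V\in\cm$. We replace $\fpr(\cm)$ by the equivalent category of these cones, each one remembering its chain map $a$. Let
\[
X=C(a\colon U\to V)\quad\text{and}\quad X'=C(a'\colon U'\to V')
\]
be two of them. A map $X\to X'$ of degree $n$ is a matrix $\smat{p&q\\ r&s}$ of maps $p\colon V\to V'$, $q\colon U\to V'$, $r\colon V\to U'$ and $s\colon U\to U'$, of degrees $n$, $n-1$, $n+1$ and $n$. Matrix multiplication gives
\begin{equation}\label{eq:d}
\del\begin{pmatrix}p&q\\ r&s\end{pmatrix}=
\begin{pmatrix}\del p+a'r&\ \del q+a's-(-1)^npa\\ -\del r&-\del s-(-1)^nra\end{pmatrix}.
\end{equation}
Call the matrix \emph{triangular} if $r=0$, and call $(s,p)$ its \emph{diagonal}. For a cycle $g\colon U\to V'$, put
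\[
\widehat g=\begin{pmatrix}0&g\\0&0\end{pmatrix}=b'gc.
\]
This is a cycle $X\to X'$ whose degree exceeds that of $g$ by one.

\begin{lemma}\label{lem:key}
Let $s\colon U\to U'$ and $p\colon V\to V'$ be maps of degree $0$, and let $g\colon U\to V'$ be a chain map.
\begin{itemize}
\item[(1)] If $F\colon X\to X'$ has degree $0$ and $\del F$ is triangular, then $F$ is the sum of a triangular map and a boundary.
\item[(2)] The pair $(s,p)$ is the diagonal of a triangular map $F$ with $\del F=\widehat g$ if and only if $s,p$ are chain maps and $g=a's-pa$ in $\ct$.
\item[(3)] The pair $(s,p)$ is the diagonal of a triangular boundary if and only if $s,p$ are chain maps and there is a chain map $r\colon V\to U'$ with $s=ra$ and $p=a'r$ in $\ct$.
\end{itemize}
\end{lemma}
\begin{proof}
Each part is read off from \eqref{eq:d}.

(1) The lower left entry $r$ of $F$ has degree $1$ and $\del r=0$. By rigidity $r=\del t$. Then $F+\del\smat{0&0\\ t&0}$ is triangular.

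(2) For $F=\smat{p&q\\0&s}$, the equation $\del F=\widehat g$ says that $\del p=0$, $\del s=0$ and $g=a's-pa+\del q$. Here $q$ may be any map of degree $-1$.

(3) For $H=\smat{h&*\\ r&h'}$ of degree $-1$, the boundary $\del H$ is triangular if and only if $r$ is a chain map. Its diagonal is $(ra-\del h',\,a'r+\del h)$, where $h,h'$ may be any maps of degree $-1$.
\end{proof}

\subsection{The functor and its kernel}
Let $\PP X$ be the complex $U\xrightarrow{a}V$ over $\cm$, in degrees $-1$ and $0$. For a morphism $f\colon X\to X'$, choose a triangular chain map representing $f$, and let $\PP f\colon\PP X\to\PP X'$ be the homotopy class of its diagonal. Let $\ci$ be the ideal of morphisms of $\fpr(\cm)$ factoring through a morphism from an object of $\Sigma\cm$ to an object of $\cm$.

\begin{theorem}\label{thm:functor}
These rules define a full and dense $k$-linear functor $\PP\colon\fpr(\cm)\to\two(\cm)$ with kernel $\ci$.
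\end{theorem}
\begin{proof}
We use the three parts of Lemma~\ref{lem:key}. By (1), $f$ has a triangular representative. By (2) with $g=0$, the diagonals of triangular chain maps give precisely the morphisms of complexes $\PP X\to\PP X'$. By (3), the diagonals of triangular boundaries give precisely the null-homotopic ones. So $\PP f$ is well defined, and every morphism $\PP X\to\PP X'$ is of this form. On triangular matrices, taking the diagonal is linear and preserves products and identities. Hence $\PP$ is a full $k$-linear functor. It is dense because every morphism of $\cm$ is represented by a chain map.

If $\PP f=0$, then by (3) we can subtract a triangular boundary from the representative of $f$ so as to kill its diagonal. This leaves $f=\widehat q=b'qc$ with $q$ a cycle of degree $-1$, that is, a morphism $\Sigma U\to V'$. So $f\in\ci$. Conversely, $\PP$ sends $\Sigma U=C(U\to0)$ to a complex in degree $-1$ and $V'=C(0\to V')$ to a complex in degree $0$. There is no non-zero morphism from the first to the second, so $\PP$ kills $\ci$.
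\end{proof}

\begin{corollary}\label{cor:objects}
The functor $\PP$ detects isomorphisms and induces an isomorphism between the monoids of isomorphism classes of objects under $\oplus$.
\end{corollary}
\begin{proof}
Rigidity gives $\ci^2=0$. If $\PP f$ is invertible, lift its inverse to $f'$. Then $ff'$ and $f'f$ lie in $1+\ci$ and are invertible, so $f$ is invertible. The second claim follows because $\PP$ is full, dense and additive.
\end{proof}

By Lemma~\ref{lem:summands}, both $\fpr(\cm)$ and $\two(\cm)$ are closed under summands in their ambient categories. So $\PP$ preserves and reflects indecomposability. For the same reason, taking the essential image $\cn\mapsto\PP\cn$ is a bijection between the additive subcategories of the two categories, and $\PP\add(N)=\add(\PP N)$.

\subsection{Extensions}
A chain map $g\colon U\to V'$ determines the element $\widehat g$ of $\EE(X,X')$. It also determines a morphism $\PP X\to\Sigma\PP X'$ in $\ch^b(\cm)$, which we denote again by $g$.

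\begin{proposition}\label{prop:ext}
The rule $\PP\widehat g=g$ defines an isomorphism $\EE(X,X')\to\Hom(\PP X,\Sigma\PP X')$, natural in $X$ and $X'$.
\end{proposition}
\begin{proof}
By rigidity, a morphism from $X$ to an object of $\Sigma\cm$ factors through $c$, and a morphism from an object of $\cm$ to $X'$ factors through $b'$. So every element of $\EE(X,X')$ has the form $b'gc=\widehat g$. Clearly every morphism $\PP X\to\Sigma\PP X'$ has the form $g$. By Lemma~\ref{lem:key}(1) and (2), $\widehat g$ is a boundary if and only if $g=a's-pa$ in $\ct$ for some $s$ and $p$. This says exactly that $g\colon\PP X\to\Sigma\PP X'$ is null-homotopic. Naturality follows from the identities $\widehat g\smat{p&q\\0&s}=\widehat{gs}$ and $\smat{p&q\\0&s}\widehat g=\widehat{pg}$.
\end{proof}

Recall that in any homotopy category, a cycle $w\colon X\to X'$ of degree $1$ fits into the triangle
\begin{equation}\label{eq:standard}
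X'\xrightarrow{u}Z_w\xrightarrow{v}X\xrightarrow{w}\Sigma X',
\end{equation}
where $Z_w=X'\oplus X$ has differential $\smat{d&-w\\0&d}$, and $u,v$ are the inclusion and the projection.

\begin{proposition}\label{prop:triangles}
The functor $\PP$ sends extriangles to extriangles and is bijective on their isomorphism classes.
\end{proposition}
\begin{proof}
Take $w=\widehat g$ in \eqref{eq:standard}. After reordering its four summands, $Z_{\widehat g}$ is the cone of
\[
\begin{pmatrix}a'&-g\\0&a\end{pmatrix}\colon U'\oplus U\longrightarrow V'\oplus V,
\]
and $u,v$ are diagonal matrices whose entries are inclusions and projections. So \eqref{eq:standard} is an extriangle, and $\PP$ sends it to the triangle \eqref{eq:standard} formed in $\ch^b(\cm)$ from $g\colon\PP X\to\Sigma\PP X'$. A triangle is determined up to isomorphism by its third morphism. By Proposition~\ref{prop:ext} and denseness, every extriangle on either side is therefore isomorphic to one of those just described. This proves the first claim and surjectivity.

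Suppose that two extriangles, with third morphisms $w_i\colon X_i\to\Sigma X_i'$ for $i=1,2$, have isomorphic images. By fullness and Corollary~\ref{cor:objects}, the isomorphisms of the end terms lift to isomorphisms $x\colon X_1\to X_2$ and $x'\colon X_1'\to X_2'$. Proposition~\ref{prop:ext} gives $\Sigma x'\circ w_1=w_2\circ x$. So $x$ and $x'$ extend to an isomorphism of triangles.
\end{proof}

\subsection{Cluster-tilting subcategories}

\begin{theorem}\label{thm:ct}
The map $\cn\mapsto\PP\cn$ is a bijection from the weakly relative cluster-tilting subcategories of $\fpr(\cm)$ to the 2-term silting subcategories of $\ch^b(\cm)$. A subcategory of $\fpr(\cm)$ is relative cluster-tilting if and only if it is weakly relative cluster-tilting and contravariantly finite.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:ext} gives $\PP(\cn^\circ)=(\PP\cn)^\circ$. As $\PP V\cong V$ for $V\in\cm$, Corollary~\ref{cor:objects} and Proposition~\ref{prop:triangles} show that $\cn$ is generating if and only if $\PP\cn$ is. The first claim now follows from Lemma~\ref{lem:silting}(1).

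In the second claim, `if' holds by definition. Let $\cn$ be relative cluster-tilting. Then so is $\PP\cn$, since a full and dense functor preserves contravariant finiteness. By Lemma~\ref{lem:silting}(2), $\PP\cn$ is generating, and hence so is $\cn$.
\end{proof}

\subsection{The case of one object}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cm=\add(M)$. Since $\ct$ is idempotent-complete, $\Hom_\ct(M,?)$ identifies $\cm$ with $\proj A$.

Part (a) is Theorem~\ref{thm:functor}; note that $\ci=0$ if and only if $\Hom_\ct(\Sigma M,M)=0$. Part (b) is Corollary~\ref{cor:objects} and the paragraph after it. Part (c) consists of Propositions~\ref{prop:ext} and~\ref{prop:triangles}.

For (d), apply Theorem~\ref{thm:ct} to $\add(N)$ and use (b). If $\Hom_\ct(N,X)$ is finitely generated over $k$, then its generators form a right $\add(N)$-approximation $N^r\to X$. This gives the last sentence of (d).

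For (e), both categories are Hom-finite and idempotent-complete, hence Krull--Schmidt. By Corollary~\ref{cor:objects}, $\PP$ matches decompositions into indecomposables, so $N$ is basic if and only if $\PP N$ is. By the same corollary and Proposition~\ref{prop:triangles}, an extriangle \eqref{eq:exchange} exists if and only if there is an extriangle $\PP Y\to E'\to\PP Y^*\to\Sigma\PP Y$ with $E'\in\add(\PP L)$. So $N^*$ is the left mutation of $N$ at $Y$ if and only if $\PP N^*$ is the left mutation of $\PP N$ at $\PP Y$, and likewise for right mutations.
\end{proof}

We end with two comments on the statement. Neither is used in the proof.

\begin{remark}
Our functor is isomorphic to Yang's. He extends a morphism to a morphism of conflations in $\cf$ whose first two terms lie in $\cm$, and keeps the first two components. Up to isomorphism, the choice of conflations does not matter \cite[Remark 3.3 and proof of Proposition 3.7]{Y}. To compare, take $U,V$ acyclic and use the degreewise split sequence $U\to Z_c\to X$ from \eqref{eq:standard}, whose cycles in degree $0$ form such a conflation. The complex $Z_c$ is the mapping cylinder of $a$: the inclusion $V\to Z_c$ is a homotopy equivalence which identifies $U\to Z_c$ with $a$. A triangular chain map $F$ with diagonal $(s,p)$ satisfies $c'F=sc$. So $(s,s\oplus F,F)$ is a morphism of these sequences, and $s\oplus F$ restricts to $p$ on $V$. Thus Yang's rule also gives $(s,p)$. His definition of $\PP$ on $\EE$ is the formula of Proposition~\ref{prop:ext}.
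\end{remark}

\begin{example}\label{ex:weakly}
Let $k$ be a field, $A=k[x_1,x_2,\ldots]/(x_ix_j\mid i,j\geq1)$, $\ct=\ch^b(\proj A)$ and $M=A$. Then $\PP(\Sigma M)=\Sigma A$ is a 2-term silting object. For $X=(A\xrightarrow{x_1}A)$, the $A$-module $\Hom_\ct(\Sigma M,X)$ is the maximal ideal of $A$, which is not finitely generated. So $X$ has no right $\add(\Sigma M)$-approximation, and $\Sigma M$ is not relative cluster-tilting. Hence the word `weakly' is needed in Theorem~\ref{thm:main}(d).
\end{example}

\end{document}
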